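\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\DD}{\mathbb D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\Large\bf Degree polynomials and blocks with a single orbit\\[2pt] of irreducible Brauer characters}\end{center}
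\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\noindent\small{\bf Abstract}
Let $G$ be a normal subgroup of $p$-power index in a finite group $\tilde G$, and let $b$ be a $p$-block of $G$ whose irreducible Brauer characters are conjugate under automorphisms. Jiang, Zhang and Zhou proved that the block of $\tilde G$ covering $b$ is inertial if its defect groups are abelian. We give a shorter proof. If $G$ is quasisimple of Lie type in non-defining characteristic, the characters in $b$ have proportional degree polynomials. A lemma on Kazhdan--Lusztig cells then leads to a nilpotent block covering $b$, by one argument for good and bad primes. We also shorten the reduction to quasisimple groups.\par}

\section{Introduction}

A nilpotent block has only one simple module, but the converse is false. Kessar and Linckelmann proposed that a block with one simple module should at least be Morita equivalent to a block of a $p$-solvable group (see \cite{MNS}). In an inductive approach to this question one meets a wider class of blocks, since the Brauer characters of a covered block need only be conjugate to one another.

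Let $p$ be a prime and let $(K,\cO,k)$ be a sufficiently large $p$-modular system with $k$ algebraically closed. Blocks are primitive central idempotents of group algebras over $\cO$. We call a block $b$ of a finite group $G$ \emph{transitive} if $\IBr(b)$ is a single orbit under the stabilizer $\Aut(G)_b$. A \emph{basic} Morita equivalence is one given by a bimodule with endopermutation source \cite{P0}. The blocks that admit such an equivalence with a block having a normal defect group are called \emph{inertial} \cite{P2}. Our aim is a simpler proof of the following theorem of Jiang, Zhang and Zhou \cite[Theorem~1.1]{JZZ}.

\begin{thm}\label{Main}
Let $G$ be a normal subgroup of $p$-power index in a finite group $\tilde G$. Every block $\tilde b$ of $\tilde G$ that has abelian defect groups and covers a transitive block $b$ of $G$ is inertial.
\end{thm}

The proof in \cite{JZZ} is the only one we know. The later solution of the Kessar--Linckelmann conjecture by Zhang and Zhou \cite{ZZ2} takes its quasisimple part as input. Most of that part concerns groups of Lie type in non-defining characteristic. At good primes it uses basic sets, the block distribution of Jordan correspondents, a separate study of twin blocks in type $E_8$, and Brauer's height zero theorem. At bad primes it examines quasi-isolated blocks and Levi subgroups by type. We replace these arguments by a uniform proof of the next statement, a slightly sharper form of \cite[Proposition~3.8]{JZZ}.

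\begin{prop}\label{Lie}
Let $\bG$ be a simple simply connected algebraic group in characteristic $\ell\neq p$, and let $F$ be a Frobenius endomorphism such that $\bG^F$ is quasisimple. Let $\bG\hookrightarrow\hat\bG$ be a regular embedding. Then every block of $\hat\bG^F$ covering a transitive block of $\bG^F$ is nilpotent.
\end{prop}

The idea is as follows. The degree polynomial of a character depends linearly on its values at unipotent elements and is invariant under automorphisms. Hence all characters in a transitive block have proportional degree polynomials. By Kessar and Malle \cite{KM1}, the block contains all constituents of a suitable $R_\bL^\bG(\lambda)$ with $\lambda\in\cE(\bL^F,s)$. Comparing the lowest and highest exponents of the degree polynomials, we find that $C^\circ_{\bG^*}(s)\leq\bL^*$. This inclusion quickly gives nilpotency. The closest precedents for this argument are the orbit criterion \cite[Lemma~3.2]{MNS} and the comparison of $\ell$-parts of unipotent degrees in \cite[Lemma~3.2]{JZZ}, which rests on \cite{MNST}.

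The reduction to quasisimple groups follows the plan of \cite{JZZ}. From that paper we also take the use of semidirect products and the idea of the final passage from nilpotent to inertial blocks. Our reduction is shorter for two reasons. We remove quotients of order prime to $p$ early, so that a minimal counterexample is perfect. We also factor out only normal blocks of defect zero, and for these equivariance is automatic. No result of \cite{JZZ,ZZ,ZZ2} is assumed. As in \cite{JZZ}, the proof depends on the classification of finite simple groups, and on \cite{MNS} for the sporadic and alternating groups, the exceptional covers and the defining characteristic.

Section~2 contains the reduction. Proposition~\ref{Lie} is proved in Section~3, and Theorem~\ref{Main} in Section~4.

\section{Reduction of Theorem \ref{Main}}

We use the Clifford theory of blocks as presented in \cite[Chapter~9]{N} and \cite[\S6.8]{L}. If $N\trianglelefteq H$ has $p$-power index and $c$ is an $H$-stable block of $N$, then $c$ is also a block of $H$, which we denote by $c^H$. For a defect group $P$ of $c^H$ we have $H=NP$, and $P\cap N$ is a defect group of $c$.

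Basic Morita equivalences preserve defect groups, and Fong--Reynolds correspondents are basically Morita equivalent. Nilpotent blocks are inertial, and so are tensor products of inertial blocks. We need three further published results.

\begin{thm}\label{Known}
Let $B$ be a block of a finite group $H$ with abelian defect groups, and let $c$ be a block of $N\trianglelefteq H$ covered by $B$.
\begin{enumerate}
\item[\rm(a)] If $B$ is inertial, then so is $c$ {\rm\cite[Theorem~3.13]{P2}}.
\item[\rm(b)] If $c$ is inertial and $p\nmid|H:N|$, then $B$ is inertial {\rm\cite{Zhou}}.
\item[\rm(c)] If $Z$ is a central $p$-subgroup of $H$, then $B$ is inertial if and only if the block of $H/Z$ dominated by $B$ is inertial {\rm\cite[Corollary~1.14]{P1}}.
\end{enumerate}
\end{thm}

The following canonical form of Dade's Clifford extension \cite{D} will be used twice.

\begin{lem}\label{Units}
Let $N\trianglelefteq M$ have index $n$, let $c$ be an $M$-stable block of $N$, let $\Lambda\in\{\cO,k\}$ and put $A=\Lambda Nc$. Assume that $M$ acts on $A$ by inner automorphisms, and that either $p\nmid n$ or $A$ is a matrix algebra over $k$. Let $V$ be the set of homogeneous units $v$ of the $M/N$-graded algebra $\Lambda Mc$ that centralize $A$ and satisfy $v^n=c$.

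Then $V$ is a central extension of $M/N$ by the $p'$-group $\mu$ of $n$-th roots of unity in $\Lambda$. Multiplication gives an isomorphism
\[
\Lambda V\epsilon\otimes_\Lambda A\cong\Lambda Mc,
\]
where $\epsilon$ is the idempotent of the group algebra $\Lambda\mu$ associated with the inclusion $\mu\to\Lambda^\times$.
\end{lem}

\begin{proof}
The group $U$ of homogeneous units centralizing $A$ meets every homogeneous component. Thus $Z(A)^\times$ is a central subgroup of index $n$ in $U$. The transfer $U\to Z(A)^\times$ is the map $u\mapsto u^n$, and $V$ is its kernel. Every element of $Z(A)^\times$ is an $n$-th power in $Z(A)^\times$, and the $n$-torsion of this group is $\mu$. This is clear if $Z(A)=k$ and follows from Hensel's lemma if $p\nmid n$. Hence $U=VZ(A)^\times$ and $V\cap Z(A)^\times=\mu$. A transversal of $\mu$ in $V$ is therefore an $A$-basis of $\Lambda Mc$.
\end{proof}

The next lemma is a case of a result of Zhang and Zhou \cite[Corollary~1.4]{ZZ}, for which we give a direct proof. The use of homogeneous central units goes back to \cite{KK} and \cite{EL}.

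\begin{lem}\label{Coprime}
Let $N\leq G$ be normal subgroups of $H$ such that $H/G$ is a $p$-group and $G/N$ is a $p'$-group. Let $b$ and $c$ be $H$-stable blocks of $G$ and $N$, with $b$ covering $c$. Assume that $b^H$ has an abelian defect group $P$. Then $P$ is a defect group of $c^{NP}$, and if $c^{NP}$ is inertial, so is $b^H$.
\end{lem}

\begin{proof}
Put $J=NP$ and $A=\cO Nc$. Since $bc=b$, we have $\Br_P(c)\neq0$. As $P\cap N$ is a defect group of $c$, comparison of orders shows that $P$ is a defect group of $c^J$.

We claim that $P$ acts on $A$ by inner automorphisms. Let $(P,e)$ be a maximal $c^J$-Brauer pair and put $I=N_J(P,e)$. Then $P=[P,I]\times C_P(I)$ by coprime action, and $[P,I]\leq N$ because $J/N$ is abelian. So it suffices to consider $u\in C_P(I)$. The element
\[
z=\operatorname{Tr}_I^{N_J(P)}(ue)
\]
is supported on $uN$, is not nilpotent, and satisfies $z=z\Br_P(c)$. Hence it lies in the ideal $(kC_J(P))_P^{N_J(P)}=\Br_P((\cO J)_P^J)$ of $(kC_J(P))^{N_J(P)}$. Write $z=\Br_P(y)$ with $y\in Z(\cO Jc)$. The $J/N$-homogeneous components of $y$ are central, so we may take $y$ supported on $uN$. Since $Z(\cO Jc)$ is local, $y$ is a unit. Now $uy^{-1}\in A^\times$ acts on $A$ as $u$ does, which proves the claim.

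The kernel of $H\to\Out(A)$ is therefore $MP$, where $M$ is its intersection with $G$, and it has $p'$-index in $H$. Choose a block of $MP$ with defect group $P$ covered by $b^H$. It has the form $d^{MP}$ for a $P$-stable block $d$ of $M$ covering $c$. By Theorem~\ref{Known}(b), it is enough to show that $d^{MP}$ is basically Morita equivalent to $c^J$.

Lemma~\ref{Units} gives a $p'$-group $V$ acted on by $P$, and an isomorphism of $P$-algebras $\cO Md\cong S\otimes A$, where $S$ is a $P$-stable block algebra of $\cO V$. Thus $S=\operatorname{End}_\cO(W)$ with $W$ of rank prime to $p$. The group $N$ centralizes $S$, and the action of the $p$-group $J/N$ lifts to a homomorphism $\sigma:J/N\to S^\times$. Since $S$ is a summand of the permutation $\cO P$-module $\cO V$, the $\cO P$-module $W$ is endopermutation. The elements $\sigma(g)^{-1}gd$ with $g\in J$ centralize $S$, so we obtain
\[
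\cO MPd\cong S\otimes\cO Jc,\qquad gd\mapsto\sigma(g)\otimes gc\quad(g\in J).
\]
Hence $W\otimes\cO Jc$ is a Morita bimodule between $d^{MP}$ and $c^J$. Its restriction to $J\times J$ is a summand of $\Ind_{\Delta P}^{J\times J}W$. As $|MP:J|$ is prime to $p$, the bimodule is a summand of $\Ind_{\Delta P}^{MP\times J}W$. Both blocks have defect group $P$, so $\Delta P$ is a vertex, and some summand of $W$ is a source.
\end{proof}

\begin{prop}\label{Reduction}
Assume that Theorem~\ref{Main} holds whenever $G$ is quasisimple, $p\nmid|Z(G)|$ and $\tilde G=G\rtimes P$ for a $p$-group $P$ stabilizing $b$. Then it holds in general.
\end{prop}

\begin{proof}
Choose a counterexample for which $(|G:Z(G)|,|G|,|\tilde G|)$ is lexicographically minimal. Clearly $G\neq1$. By the Fong--Reynolds correspondence, $b$ is $\tilde G$-stable, so $\tilde b=b^{\tilde G}$. Let $P$ be a defect group of $\tilde b$, and put $D=P\cap G$ and $\cA=\Aut(G)_b$. We call a subgroup of $G$ \emph{invariant} if it is $\cA$-stable. Invariant subgroups are normal in $\tilde G$.

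\medskip\noindent
\textbf{Step 1.} If $N$ is invariant, then $b$ covers a unique block $b_N$ of $N$, and $b_N$ is transitive.

\smallskip
Let $c$ be a block of $N$ covered by $b$, and let $f=bc$ be the Fong--Reynolds correspondent of $b$ in $G_c$. Since $\cA=\Inn(G)\cA_c$, the group $\cA_c$ is transitive on $\IBr(b)$, and hence on $\IBr(f)$. By Clifford's theorem it is transitive on $\IBr(c)$ as well. The Fong--Reynolds correspondent of $\tilde b$ in $\tilde G_c$ covers $f$, so it is again a counterexample. As $Z(G)\leq G_c$, minimality gives $G_c=G$.

\medskip\noindent
\textbf{Step 2.} If $N$ is invariant and $G/N$ is a $p$-group or a $p'$-group, then $N=G$. In particular $G$ is perfect, and no proper invariant subgroup contains $C_G(D)$.

\smallskip
Suppose that $N<G$, and note that $|N:Z(N)|\leq|G:Z(G)|$. If $G/N$ is a $p$-group, minimality applies to $N\trianglelefteq\tilde G$. If it is a $p'$-group, minimality applies to $N\trianglelefteq NP$, and we use Lemma~\ref{Coprime}. In both cases $\tilde b$ is inertial, a contradiction.

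Now let $N$ be invariant with $C_G(D)\leq N$. A maximal $b$-Brauer pair $(D,e)$ is also a maximal $b_N$-Brauer pair, so $G=NN_G(D,e)$. Hence $G/N$ is a $p'$-group, and $N=G$.

\medskip\noindent
\textbf{Step 3.} If $N$ is invariant and $b_N$ has defect zero, then $N\leq Z(G)$.

\smallskip
Apply Lemma~\ref{Units} over $k$ to $N\trianglelefteq\tilde G$ and $b_N$. We obtain a central $p'$-extension $\tilde G_1$ of $\tilde G/N$. Let $G_1$ be the preimage of $G/N$ in $\tilde G_1$. By its definition, $G_1$ is an $\cA$-stable subset of $kGb_N$, so the isomorphism
\[
kG_1\epsilon\otimes kNb_N\cong kGb_N
\]
is $\cA$-equivariant. Thus $b$ corresponds to a transitive $\tilde G_1$-stable block $b_1$ of $G_1$. Fong's second reduction, in its form for stable blocks of defect zero, says that $\tilde b$ and $b_1^{\tilde G_1}$ are basically Morita equivalent over $\cO$ (see \cite[\S6.8]{L}, or \cite{KP} with trivial defect group). So $b_1^{\tilde G_1}$ is a counterexample. For $z\in Z(G)$, the elements of $G_1$ above $zN$ are scalar multiples of $zb_N$ and hence central. Therefore $|G_1:Z(G_1)|\leq|G:NZ(G)|$, and minimality gives $N\leq Z(G)$.

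\medskip\noindent
\textbf{Step 4.} The center of $G$ is a $p'$-group, $G$ is the product of its components $X_1,\dots,X_r$, and each $X_i$ is normal in $\tilde G$.

\smallskip
Since $O_p(G)\leq D$, Step~2 gives $C_G(O_p(G))=G$. So $O_p(G)$ is central in $\tilde G=GP$. The block of $G/O_p(G)$ dominated by $b$ is transitive, and Theorem~\ref{Known}(c) and minimality give $O_p(G)=1$. By Step~3 we have $O_{p'}(G)\leq Z(G)$. Hence the Fitting subgroup of $G$ is $Z(G)$, a $p'$-group.

Let $c_i$ be the unique block of $X_i$ covered by $b_{E(G)}$, where $E(G)=X_1\cdots X_r$. It has defect group $D_i=D\cap X_i$. The product of those $X_i$ for which $c_i$ has defect zero satisfies the hypothesis of Step~3. Hence every $D_i$ is nontrivial, and so is not central in $X_i$. Distinct components commute, so $C_{\tilde G}(D)$ normalizes each $X_i$. By Step~2 we get $\bigcap_iN_G(X_i)=G$. As $P\leq C_{\tilde G}(D)$, each $X_i$ is normal in $\tilde G$.

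The generalized Fitting subgroup $Z(G)E(G)$ contains its centralizer, so $G/Z(G)E(G)$ embeds in $\prod_i\Out(X_i)$. This product is solvable by the classification of finite simple groups. Since $G$ is perfect, $G=E(G)$.

\medskip\noindent
\textbf{Step 5.} The block $\tilde b$ is inertial.

\smallskip
The map $G_0=X_1\times\dots\times X_r\to G$ has a central $p'$-kernel and identifies the block algebra of $c_1\otimes\dots\otimes c_r$ with $\cO Gb$. For $\varphi=\varphi_1\otimes\dots\otimes\varphi_r\in\IBr(b)$, consider the multiset of isomorphism types of the pairs $(X_j,\varphi_j)$. It is preserved by $\cA$, so it does not depend on $\varphi$. Varying $\varphi_i$ alone, we see that the type of $(X_i,\varphi_i)$ is the same for all $\varphi_i\in\IBr(c_i)$. That is, $c_i$ is transitive.

Form the semidirect products $X_i\rtimes P$ and $G\rtimes P$. Since $\Br_P(b)\neq0$ and $bc_i=b$, the blocks $c_i^{X_i\rtimes P}$ and $b^{G\rtimes P}$ have the abelian defect groups $D_i\times P$ and $D\times P$. By assumption each $c_i^{X_i\rtimes P}$ is inertial, and so is their tensor product. As $P$ is abelian, the diagonal embedding of $P$ makes $G_0\rtimes P$ a normal subgroup of $\prod_i(X_i\rtimes P)$. By Theorem~\ref{Known}(a), the block $(c_1\otimes\dots\otimes c_r)^{G_0\rtimes P}$ is inertial, and hence so is $b^{G\rtimes P}$.

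Finally, multiplication $G\rtimes P\to\tilde G$ is surjective, and its kernel $\{(u^{-1},u)\mid u\in D\}$ is a central $p$-subgroup. By Theorem~\ref{Known}(c), $\tilde b$ is inertial. This contradicts its choice.
\end{proof}

\section{Blocks of quasisimple groups}

Our reference for finite reductive groups is \cite{GM}. Let $\bG$ be a connected reductive group in characteristic $\ell\neq p$ with a Steinberg endomorphism $F$ and dual group $\bG^*$. Let $W$ be its Weyl group and $N$ the number of positive roots, and put $G=\bG^F$. Write the order polynomial of $\bG$ as $x^N\Pi_\bG(x)$, so that $|G|=q^N\Pi_\bG(q)$ for the number $q$ attached to $F$. The polynomial $\Pi_\bG$ is monic of degree $N+\operatorname{rk}\bG$, and $\Pi_\bG(0)\neq0$.

The \emph{degree polynomial} \cite[Definition~2.3.25]{GM} of a class function $\gamma$ on $G$ is
\[
\DD_\gamma=\frac1{|W|}\sum_{w\in W}\sgn(w)\,\frac{\Pi_\bG}{\Pi_{\bT_w}}\,
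\Bigl\langle\gamma,\sum_{\theta\in\Irr(\bT_w^F)}R_{\bT_w}^\bG(\theta)\Bigr\rangle .
\]
It satisfies $\DD_\gamma(q)=\gamma(1)$. The inner sums vanish outside the unipotent elements, so $\DD_\gamma$ depends only on the unipotent values of $\gamma$. In particular it is defined for Brauer characters.

\begin{lem}\label{Proportional}
Assume that $\bG$ is simple and simply connected and that $G$ is quasisimple. If $b$ is a transitive block of $G$, then $\DD_\chi/\chi(1)$ is the same for all $\chi\in\Irr(b)$.
\end{lem}

\begin{proof}
Every automorphism of $G$ is induced by a bijective endomorphism of $\bG$ commuting with $F$ \cite[\S2.5]{GLS}. Such a map permutes the $F$-stable maximal tori, preserves their order polynomials, and commutes with Deligne--Lusztig induction. So it preserves degree polynomials, and $\DD_\varphi$ is the same for all $\varphi\in\IBr(b)$. On unipotent elements, each $\chi\in\Irr(b)$ is a sum of such $\varphi$.
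\end{proof}

We return to arbitrary $\bG$ and recall some standard facts. Let $\pi$ be the orthogonal projection onto the space of uniform functions. We have $\DD_\gamma=\DD_{\pi\gamma}$, and $R_{\bT_w}^\bG(\theta)$ has degree polynomial $\sgn(w)\Pi_\bG/\Pi_{\bT_w}$. Lusztig induction from an $F$-stable Levi subgroup $\bL$ is transitive and commutes with $\pi$ \cite[\S3.3]{GM}. Hence
\begin{equation}\label{Induced}
\DD_{R_\bL^\bG(\lambda)}=\pm(\Pi_\bG/\Pi_\bL)\,\DD_\lambda .
\end{equation}
Suppose that $Z(\bG)$ is connected, and let $\psi$ be the Jordan correspondent of $\chi\in\cE(G,s)$. It is a unipotent character of $\bC^F$, where $\bC=C_{\bG^*}(s)$. Jordan decomposition preserves multiplicities in Deligne--Lusztig characters up to a global sign \cite[\S2.6]{GM}, and so
\begin{equation}\label{Jordan}
\DD_\chi=(\Pi_\bG/\Pi_\bC)\,\DD_\psi .
\end{equation}
For a regular embedding $\bG\hookrightarrow\hat\bG$, the two groups have the same unipotent elements and Green functions. So if $\hat\chi\in\Irr(\hat\bG^F)$ lies over $\chi\in\Irr(G)$, then $\DD_{\hat\chi}$ is a positive multiple of $\DD_\chi$.

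For $\DD_\gamma\neq0$, and for an irreducible character $E$ of a Weyl group, put
\[
\ba(\gamma)=(\operatorname{ord}_{x=0}\DD_\gamma,\ N-\deg\DD_\gamma),\qquad
\ba(E)=(a_E,\ a_{E\otimes\sgn}),
\]
where $a_E$ is Lusztig's $a$-invariant. By the facts above, $\ba$ is unchanged by Lusztig induction of an irreducible character, by Jordan decomposition, and by passage from $\chi$ to $\hat\chi$.

Let $s\in\bG^{*F}$ be semisimple. Let $W_s$ be the Weyl group of $C^\circ_{\bG^*}(s)$, and let $\phi$ be its Coxeter automorphism induced by $F$. For each $\phi$-stable $E\in\Irr(W_s)$, fix an extension $\tilde E$ to $W_s\langle\phi\rangle$ and form the almost character
\[
R_s^\bG(E)=\frac1{|W_s|}\sum_{w\in W_s}\tilde E(w\phi)\,R_{\bT_w^*}^\bG(s).
\]
These functions span the uniform part of $\mathbb C\cE(G,s)$. For $\chi\in\Irr(G)$ we have
\begin{equation}\label{Family}
\langle\chi,R_s^\bG(E)\rangle\neq0\quad\Longrightarrow\quad\ba(\chi)=\ba(E).
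\end{equation}
For $s=1$ this is Lusztig's theorem that the invariants $a$ and $A$ of a unipotent character are those of the corresponding family of $W$; see \cite[4.23, 4.26]{Lu1} and \cite[Proposition~4.2.7]{GM}. In general, $R_s^\bG(E)$ is the restriction of $R_{\hat s}^{\hat\bG}(E)$ for a lift $\hat s$ of $s$. Some $\hat\chi$ over $\chi$ occurs in the latter function, and the unipotent case applies to its Jordan correspondent.

\begin{lem}\label{Cells}
Let $W_I$ be a standard parabolic subgroup of a finite Weyl group $W$. Let $E\in\Irr(W)$, and let $E'$ be an irreducible constituent of its restriction to $W_I$. If $\ba(E)=\ba(E')$, then $W_I=W$.
\end{lem}

\begin{proof}
Write $E\sim w$ if $E$ belongs to the two-sided Kazhdan--Lusztig cell of $w$, and let $w_0$ and $w_I$ be the longest elements of $W$ and $W_I$. We use the following properties of cells \cite[Chapter~5]{Lu1}, \cite[Chapters~8, 14, 15]{Lu2}.
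\begin{enumerate}
\item[(i)] If $E\sim w$, then $a_E=a(w)$ and $E\otimes\sgn\sim ww_0$.
\item[(ii)] If $a(y)=a(w)$, then $y\leq_{LR}w$ implies $y\sim_{LR}w$, and $y\leq_Rw$ implies $y\sim_Rw$.
\item[(iii)] The $a$-function of $W$ restricts to that of $W_I$.
\item[(iv)] Elements of a right cell have the same left descent set.
\end{enumerate}
Choose $w\in W_I$ with $E'\sim w$. By induction of cells \cite{Ge}, we have $E\sim y$ for some $y\leq_{LR}w$. Since $a_E=a_{E'}$, properties (i)--(iii) give $E\sim w$. The same argument, applied to $E'\otimes\sgn\sim ww_I$, gives $E\otimes\sgn\sim ww_I$. Hence $E\sim z$ for $z=ww_Iw_0$, and $a(z)=a(w)$.

Now $l(z)=l(w)+l(w_Iw_0)$, so $z\leq_Rw$. By (ii) and (iv), $z$ and $w$ have the same left descents. A simple reflection outside $I$ is a left descent of neither $w$ nor $ww_I$, and is therefore a left descent of $z=(ww_I)w_0$. So there is no such reflection.
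\end{proof}

\begin{lem}\label{Key}
Let $\bL$ be an $F$-stable Levi subgroup of $\bG$, and let $\lambda\in\cE(\bL^F,s)$. If the irreducible constituents of $R_\bL^\bG(\lambda)$ have proportional degree polynomials, then $C^\circ_{\bG^*}(s)\leq\bL^*$.
\end{lem}

\begin{proof}
Put $\gamma=R_\bL^\bG(\lambda)$. By \eqref{Induced} we have $\pi\gamma\neq0$, so $\langle\gamma,\pi\gamma\rangle\neq0$. Choose an irreducible constituent $\chi$ of $\gamma$ with $\langle\chi,\pi\gamma\rangle\neq0$. By hypothesis $\DD_\gamma$ is a multiple of $\DD_\chi$, whence
\[
\ba(\chi)=\ba(\gamma)=\ba(\lambda).
\]
By \eqref{Family}, the functions $R_s^\bL(E')$ with $\ba(E')\neq\ba(\lambda)$ are orthogonal to $\lambda$ and to those with $\ba(E')=\ba(\lambda)$. So $\pi\lambda$ is a linear combination of the latter. As $\pi\gamma=R_\bL^\bG(\pi\lambda)$, there is an $E'$ with $\ba(E')=\ba(\lambda)$ such that $\chi$ occurs in $R_\bL^\bG(R_s^\bL(E'))$.

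The group $C^\circ_{\bL^*}(s)$ is an $F$-stable Levi subgroup of $C^\circ_{\bG^*}(s)$. It corresponds to a subcoset $W_Iv\phi$ of $W_s\phi$, where $W_I$ is a standard parabolic subgroup. Transitivity of Lusztig induction and Frobenius reciprocity give
\[
R_\bL^\bG(R_s^\bL(E'))=\sum_E\langle\tilde E',\tilde E\rangle_{W_Iv\phi}\,R_s^\bG(E).
\]
The coefficient of $R_s^\bG(E)$ is the trace of an operator on $\operatorname{Hom}_{W_I}(E,E')$. Hence $\chi$ occurs in $R_s^\bG(E)$ for some $E$ whose restriction to $W_I$ contains $E'$. By \eqref{Family}, $\ba(E)=\ba(\chi)=\ba(E')$. Lemma~\ref{Cells} gives $W_I=W_s$, that is, $C^\circ_{\bL^*}(s)=C^\circ_{\bG^*}(s)$.
\end{proof}

We shall apply this lemma to the pairs supplied by the following result of Kessar and Malle. It holds for all blocks and all primes $p\neq\ell$.

\begin{thm}\label{KM}
Let $\bG$ be simple and simply connected, let $F$ be a Frobenius endomorphism, and let $b$ be a block of $G$. There are an $F$-stable Levi subgroup $\bL$, a semisimple $p'$-element $s\in\bL^{*F}$ and $\lambda\in\cE(\bL^F,s)$ with the following properties.
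\begin{enumerate}
\item[\rm(a)] All irreducible constituents of $R_\bL^\bG(\lambda)$ lie in $b$.
\item[\rm(b)] Put $\bC=C^\circ_{\bL^*}(s)$. The unipotent characters $\psi$ of $\bC^F$ attached to $\lambda$ by Jordan decomposition satisfy $\psi(1)_p=|[\bC,\bC]^F|_p$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~A(a),(c) and Definition~2.12]{KM1}, where $\psi$ is required to have quasi-central $p$-defect. Such a unipotent character has central $p$-defect \cite[Lemma~2.5]{KM2}. Applying this in a regular embedding of $\bC$ gives the formula in (b).

\begin{proof}[\rm\bf Proof of Proposition \ref{Lie}]
Let $b$ be a transitive block of $G$, and put $\hat G=\hat\bG^F$. Since $\hat G/G$ is abelian, the blocks covering $b$ differ by multiplication with linear characters. So it suffices to find one that is nilpotent.

Choose $\bL$, $s$ and $\lambda$ as in Theorem~\ref{KM}. Lemmas~\ref{Proportional} and~\ref{Key} give $C^\circ_{\bG^*}(s)\leq\bL^*$. Put $\hat\bL=\bL Z(\hat\bG)$, lift $s$ to a $p'$-element $\hat s\in\hat\bL^{*F}$, and choose $\hat\lambda\in\cE(\hat\bL^F,\hat s)$ over $\lambda$. The connected group $\hat\bC=C_{\hat\bG^*}(\hat s)$ lies in $\hat\bL^*$. Hence $\hat\chi=\pm R_{\hat\bL}^{\hat\bG}(\hat\lambda)$ is an irreducible character in $\cE(\hat G,\hat s)$. Up to sign, its restriction to $G$ is a sum of $\hat\bL^F$-conjugates of $R_\bL^\bG(\lambda)$. So the block $\hat b$ containing $\hat\chi$ covers $b$. By \eqref{Induced}, \eqref{Jordan} and Theorem~\ref{KM}(b),
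\[
\hat\chi(1)_p=\frac{|\hat G|_p}{|\hat\bC^F|_p}\,|[\hat\bC,\hat\bC]^F|_p
=\frac{|\hat G|_p}{|Z^\circ(\hat\bC)^F|_p}.
\]

The $F$-stable Levi subgroup $\bM^*=C_{\hat\bG^*}(Z^\circ(\hat\bC))$ contains $\hat\bC$, and $Z^\circ(\bM^*)=Z^\circ(\hat\bC)$. Let $\bM\leq\hat\bG$ be dual to $\bM^*$, and write $\hat\chi=\pm R_\bM^{\hat\bG}(\nu)$ with $\nu\in\cE(\bM^F,\hat s)$. By Bonnaf\'e and Rouquier \cite{BR}, the inclusion $\hat\bC\leq\bM^*$ implies that $\hat b$ is Morita equivalent over $\cO$ to the block of $\nu$. The displayed formula gives $\nu(1)_p=|\bM^F:Z^\circ(\bM)^F|_p$. So the block of $\nu$ has a central defect group \cite[Theorem~9.13]{N} and is nilpotent. Morita equivalences over $\cO$ preserve nilpotency \cite[Theorem~8.2]{P0}, and hence $\hat b$ is nilpotent.
\end{proof}

\section{Proof of Theorem \ref{Main}}

By Proposition~\ref{Reduction}, it remains to establish the following statement.

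\begin{prop}\label{Quasi}
Let $X$ be a quasisimple group with $p\nmid|Z(X)|$, and let $c$ be a transitive block of $X$. Let $H=X\rtimes P$, where $P$ is a $p$-group stabilizing $c$. If $c^H$ has abelian defect groups, then it is inertial.
\end{prop}

Recall that nilpotency of blocks passes in both directions between a group and a normal subgroup of $p$-power index, and that it passes to central quotients (see \cite{KP} and \cite[\S2]{AE}). In particular, the proposition holds if $c$ is nilpotent.

\begin{lem}\label{Cyclic}
A transitive block $c$ of a finite group $X$ with a defect group $D$ of order $p$ is inertial.
\end{lem}

\begin{proof}
Let $c_0$ be the Brauer correspondent of $c$ in $N_X(D)$. The nonprojective indecomposable summand $M$ of the bimodule $c_0\cO Xc$ has vertex $\Delta D$ and trivial source. It induces a stable equivalence of Morita type, which realizes the Green correspondence.

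The Brauer tree of $c$ has a non-exceptional leaf. The Green correspondent of the simple module at this leaf has composition length $1$ or $p-1$ (see \cite{Gr} or \cite[Chapter~11]{L}). Every element of $\Aut(X)_c$ normalizes $D$ after composition with an inner automorphism. Hence the Green correspondents of all simple modules in $c$ have this same length. The projective indecomposable modules in $c_0$ are uniserial of length $p$. Therefore $M$ or its Heller translate $\Omega M$ sends every simple module to a simple module. By Linckelmann's theorem \cite[Theorem~4.14.10]{L}, that bimodule induces a Morita equivalence. Its source is $\cO$ or $\Omega\cO$, so the equivalence is basic.
\end{proof}

\begin{lem}\label{Ree}
Let $X$ be one of the simple groups ${}^2B_2(q^2)$, ${}^2G_2(q^2)$ and ${}^2F_4(q^2)$, where $q^2=\ell^{2m+1}$, $m\geq1$ and $\ell\neq p$. A transitive block $c$ of $X$ with abelian defect groups is nilpotent.
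\end{lem}

\begin{proof}
The block $c$ is not principal, since otherwise $\IBr(c)=\{1\}$ and $X$ would be a $p'$-group, in which case there is nothing to prove. A non-principal unipotent block of $X$ has defect zero, with one exception \cite{Bu,H,M,W}. The exception has $X={}^2F_4(q^2)$ and $p\mid q^2-1$, and the block then contains the Harish-Chandra series above a cuspidal unipotent character of the Levi subgroup of type ${}^2B_2$. Such a block is not transitive, by Lemmas~\ref{Proportional} and~\ref{Key} with $s=1$.

Suppose now that $c$ contains no unipotent character. The centralizer of a nontrivial semisimple element of the dual group is a torus or has semisimple part of type $A_1(q^2)$, ${}^2A_2(q^2)$ or ${}^2B_2(q^2)$ \cite{Sh,Su,W}. The unipotent characters of these groups have degree polynomials
\[
1,\quad x^2,\quad x^4,\quad x^6,\quad x^2(x^2-1),\quad x(x^2-1)/\sqrt2 .
\]
Let $\chi\in\Irr(c)$. By \eqref{Jordan}, the leading coefficient of $\DD_\chi$ is $1/\sqrt2$ if $\DD_\chi$ has a simple zero at $0$, and is $1$ otherwise. The polynomials $\DD_\chi$ are proportional by Lemma~\ref{Proportional}, so they are equal. A block with abelian defect groups whose irreducible characters all have the same degree is nilpotent \cite[Proposition~1 and Theorem~3]{OT}.
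\end{proof}

\begin{proof}[\rm\bf Proof of Proposition \ref{Quasi}]
We may assume that $c$ is not nilpotent. The kernel of $c$ is then a central $p'$-subgroup stable under $\Aut(X)_c$. Factoring it out changes neither block algebra, so we may assume that $c$ is faithful.

Suppose that $X/Z(X)$ is sporadic, alternating, the Tits group or of Lie type in characteristic $p$, or that $X$ is an exceptional covering group. By \cite[Propositions~2.6, 2.11, 3.1 and Theorem~2.8]{MNS}, a faithful transitive block of such a group either has central defect, or has defect one with $X/Z(X)$ sporadic, alternating or $G_2(4)$. As $c$ is not nilpotent, the second alternative holds and $p$ is odd. For these groups $\Out(X)$ is a $2$-group, so $P$ acts on $X$ by inner automorphisms. Since $p\nmid|Z(X)|$, this action lifts to a homomorphism $P\to X$. Thus $H\cong X\times P$, and $c^H$ is inertial by Lemma~\ref{Cyclic}.

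By Lemma~\ref{Ree} and the classification of finite simple groups, we are left with $X=G/Z$, where $G=\bG^F$ is as in Proposition~\ref{Lie} and $O_p(G)\leq Z\leq Z(G)$. Automorphisms of $X$ lift uniquely to $G$ \cite[\S2.5]{GLS}. After inflating through the $p'$-group $Z/O_p(G)$, we may assume that $Z=O_p(G)$. The block of $G$ dominating $c$ is transitive. If $Z(\bG)=1$, Proposition~\ref{Lie} with $\hat\bG=\bG$ shows that $c$ is nilpotent. So $Z(\bG)\neq1$.

Choose the regular embedding so that the group $\mathcal D$ of field and graph automorphisms acts on $\hat G=\hat\bG^F$ and $\hat G\rtimes\mathcal D\to\Aut(G)$ is surjective with kernel $Z(\hat G)$ \cite[pp.~873--874]{MS}. The group
\[
\Sigma=(\hat G\rtimes\mathcal D)/O_p(Z(\hat G))
\]
contains $X$ as a normal subgroup and maps onto $\Aut(X)$ with a $p'$-kernel. Hence the action of $P$ on $X$ lifts to a homomorphism $P\to\Sigma$. Let $\bar G$ be the image of $\hat G$ in $\Sigma$, and let $Y/X$ be the Hall $p'$-subgroup of the abelian group $\bar G/X$. Then $Y\trianglelefteq\Sigma$, and $\Gamma=Y\rtimes P$ contains $H$ with index prime to $p$. By Proposition~\ref{Lie}, all blocks of $\bar G$ covering $c$ are nilpotent. Since $Y$ is normal of $p$-power index in both $\bar G$ and $\Gamma$, the same holds for $Y$ and then for $\Gamma$.

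Let $Q$ be a defect group of $c^H$, and put $L=XC_\Gamma(Q)$. As $Q$ is abelian, $H=XQ$ is a normal subgroup of $L$ of index prime to $p$. Let $B$ be a block of $L$ covering $c^H$. It has defect group $Q$, and we choose a maximal $B$-Brauer pair $(Q,e)$. Since $C_L(Q)=C_\Gamma(Q)$, this is also a Brauer pair of $\Gamma$. Let $c'$ be the sum of the $\Gamma$-conjugates of $c$. From $Bc'=B$ we get $e\Br_Q(c')=e$, so $(Q,e)$ belongs to a block of $\Gamma$ covering $c$. That block is nilpotent, and hence $N_L(Q,e)/C_L(Q)$ is a $p$-group. Thus $B$ has an abelian defect group and inertial index one, so it is nilpotent. By Theorem~\ref{Known}(a), $c^H$ is inertial.
\end{proof}

Propositions~\ref{Reduction} and~\ref{Quasi} together prove Theorem~\ref{Main}.

\begin{thebibliography}{99}\small

\bibitem{AE} J. An, C. W. Eaton, Nilpotent blocks of quasisimple groups for odd primes, J. Reine Angew. Math. 656 (2011), 131--177.

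\bibitem{BR} C. Bonnaf\'e, R. Rouquier, Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig, Publ. Math. IH\'ES 97 (2003), 1--59.

\bibitem{Bu} R. Burkhardt, \"Uber die Zerlegungszahlen der Suzukigruppen $Sz(q)$, J. Algebra 59 (1979), 421--433.

\bibitem{D} E. C. Dade, Block extensions, Illinois J. Math. 17 (1973), 198--272.

\bibitem{EL} C. W. Eaton, M. Livesey, Towards Donovan's conjecture for abelian defect groups, J. Algebra 519 (2019), 39--61.

\bibitem{Ge} M. Geck, On the induction of Kazhdan--Lusztig cells, Bull. London Math. Soc. 35 (2003), 608--614.

\bibitem{GM} M. Geck, G. Malle, \emph{The Character Theory of Finite Groups of Lie Type}, Cambridge University Press, 2020.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite Simple Groups, Number~3}, American Mathematical Society, 1998.

\bibitem{Gr} J. A. Green, Walking around the Brauer tree, J. Austral. Math. Soc. 17 (1974), 197--213.

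\bibitem{H} G. Hiss, The Brauer trees of the Ree groups, Comm. Algebra 19 (1991), 871--888.

\bibitem{JZZ} F. Jiang, K. Zhang, Y. Zhou, Blocks with a single automorphism orbit of irreducible Brauer characters, arXiv:2604.09161.

\bibitem{KM1} R. Kessar, G. Malle, Lusztig induction and $\ell$-blocks of finite reductive groups, Pacific J. Math. 279 (2015), 269--298.

\bibitem{KM2} R. Kessar, G. Malle, Jordan correspondence and block distribution of characters, J. London Math. Soc. (2025); arXiv:2311.13510.

\bibitem{KK} S. Koshitani, B. K\"ulshammer, A splitting theorem for blocks, Osaka J. Math. 33 (1996), 343--346.

\bibitem{KP} B. K\"ulshammer, L. Puig, Extensions of nilpotent blocks, Invent. Math. 102 (1990), 17--71.

\bibitem{L} M. Linckelmann, \emph{The Block Theory of Finite Group Algebras I, II}, Cambridge University Press, 2018.

\bibitem{Lu1} G. Lusztig, \emph{Characters of Reductive Groups over a Finite Field}, Princeton University Press, 1984.

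\bibitem{Lu2} G. Lusztig, \emph{Hecke Algebras with Unequal Parameters}, American Mathematical Society, 2003.

\bibitem{M} G. Malle, Die unipotenten Charaktere von ${}^2F_4(q^2)$, Comm. Algebra 18 (1990), 2361--2381.

\bibitem{MNST} G. Malle, G. Navarro, A. A. Schaeffer Fry, P. H. Tiep, Brauer's height zero conjecture, Ann. of Math. 200 (2024), 557--608.

\bibitem{MNS} G. Malle, G. Navarro, B. Sp\"ath, On blocks with one modular character, Forum Math. 30 (2018), 57--73.

\bibitem{MS} G. Malle, B. Sp\"ath, Characters of odd degree, Ann. of Math. 184 (2016), 869--908.

\bibitem{N} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem{OT} T. Okuyama, Y. Tsushima, Local properties of $p$-block algebras of finite groups, Osaka J. Math. 20 (1983), 33--41.

\bibitem{P0} L. Puig, \emph{On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks}, Birkh\"auser, 1999.

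\bibitem{P1} L. Puig, Source algebras of $p$-central group extensions, J. Algebra 235 (2001), 359--398.

\bibitem{P2} L. Puig, Nilpotent extensions of blocks, Math. Z. 269 (2011), 115--136.

\bibitem{Sh} K. Shinoda, The conjugacy classes of the finite Ree groups of type $(F_4)$, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 1--15.

\bibitem{Su} M. Suzuki, On a class of doubly transitive groups, Ann. of Math. 75 (1962), 105--145.

\bibitem{W} H. N. Ward, On Ree's series of simple groups, Trans. Amer. Math. Soc. 121 (1966), 62--89.

\bibitem{ZZ} K. Zhang, Y. Zhou, Extensions of inertial blocks, arXiv:2604.20298.

\bibitem{ZZ2} K. Zhang, Y. Zhou, Blocks with one simple module and solvable groups, arXiv:2611.29140.

\bibitem{Zhou} Y. Zhou, On the $p'$-extensions of inertial blocks, Proc. Amer. Math. Soc. 144 (2016), 41--54.

\end{thebibliography}
\end{document}
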